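\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}\newcommand\N{\mathbb N}
\newcommand\X{\mathbf X}\newcommand\Y{\mathbf Y}\newcommand\B{\mathbf B}
\newcommand\LL{\mathcal L}\newcommand\OO{\mathcal O}
\newcommand\vr{\varrho}\newcommand\ve{\varepsilon}
\newcommand\As[1]{\textbf{(#1)}}

\begin{document}

\begin{center}{\Large\sf Non-existence of strong solutions for\\
infinite systems of interacting Brownian motions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study infinitely many Brownian particles with a translation invariant pair interaction, in a tail trivial equilibrium state. We give conditions under which the initial configuration and the driving Brownian motions do not determine the motion on any time interval, although particles never collide and every finite subsystem is pathwise well posed. The conditions hold for a gradient system in dimension $d\ge5$ with a bounded Ruelle-class potential, smooth outside the origin, at every sufficiently high temperature. They also hold for screened point vortices in the plane at every density and every non-zero circulation. Both systems satisfy the hypotheses of the general strong uniqueness theorem of Osada and Tanemura, which therefore does not hold in its stated generality.
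\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{s:1}

Brownian particles in $\R^d$ that interact through a pair force $K$ are described by the infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{isde}
dX^i_t=dB^i_t+\sum_{j\ne i}K(X^i_t-X^j_t)\,dt\qquad(i\in\N).
\end{equation}
In the gradient case $K=-\frac\beta2\nabla\Psi$, Dirichlet forms provide weak solutions in great generality \cite{Os}. Kawamoto, Osada, and Tanemura \cite{KOT} showed that both the upper and the lower Dirichlet form yield solutions of \eqref{isde}, so that uniqueness for the equation identifies the two forms. This identity in turn gives dynamical universality for random matrices \cite{KO}. Much of the theory thus rests on the uniqueness problem for \eqref{isde}.

Pathwise uniqueness was proved by direct estimates for smooth potentials of finite range \cite{La,Fr}, for hard balls \cite{Ta}, and for Dyson's model \cite{Ts}. For general singular or long-range interactions the available tool is the theory of Osada and Tanemura \cite{OT}; see also \cite{KOT2}. It asserts that a weak solution is strong and pathwise unique if the equilibrium state is tail trivial, each finite group of particles is pathwise determined by the others, and some mild path conditions hold. This has been applied to Ruelle-class potentials that are smooth outside the origin, to the Ginibre system, and to the uniqueness of Dirichlet forms \cite{OT,KOT2}. Strong uniqueness for Coulomb gases is treated in the same framework in \cite{OO}.

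We show that this general principle is false. Our first main theorem (Theorem~\ref{t:1}) gives conditions under which two solutions with the same initial data and the same Brownian motions separate immediately, with probability one. Theorem~\ref{t:2} verifies the conditions for a reversible gradient system with a Ruelle-class potential, which we construct for this purpose in dimension $d\ge5$. Theorem~\ref{t:3} verifies them for a classical model, the screened viscous vortex gas in the plane.

The mechanism is the following. Suppose that two solutions differ appreciably at distance $R$ from the origin. Through the tail of $K$, this changes the forces near the origin by a tiny amount, of order $e^{-R}$ for vortices. Among the many pairs of particles within distance $R^{0.9}$, some soon have an extremely close encounter. The motion during such an encounter has a positive Lyapunov exponent, and it magnifies the tiny difference to an appreciable one. The discrepancy thus passes from distance $R$ to distance $R^{0.9}$ in time $R^{-c}$. These times are summable, so a discrepancy can come in from infinity in an arbitrarily short time. The main difficulty is to show that the other particles cannot cancel the tiny difference before it is magnified. This is done in Lemmas~\ref{l:force} and~\ref{l:split}.

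Equations without strong solutions go back to Tanaka and Tsirelson \cite{Ci}. The idea of a cascade of errors with summable times is due to Lorenz \cite{Lo}. In the examples we use Zvonkin's change of variables \cite{Zv}, Khasminskii's formula for Lyapunov exponents \cite{Kh}, and its expression as a Fisher information \cite{BBP}. Our potential is modelled on isotropic Brownian flows of gradient type, which are unstable exactly when $d>4$ \cite{LJ,BH}.

Section~\ref{s:2} introduces the solutions and the assumptions, and Section~\ref{s:3} states the results. Sections~\ref{s:4}--\ref{s:6} contain the proofs. Section~\ref{s:7} explains what remains open.

\section{Preliminaries}\label{s:2}

We write $S(x,R)$ for the closed ball with centre $x$ and radius $R$, and $S_R=S(0,R)$. Throughout, $d\ge2$ and
\[
\vr(x)=(x_1^2+x_2^2)^{1/2}\qquad(x\in\R^d).
\]
The letters $c,C$ denote positive constants that may change from line to line.

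\subsection{The equilibrium state}

\noindent\As{A1} $\mu$ is a grand canonical Gibbs measure with activity $\mathfrak z>0$ and a bounded, integrable, even pair potential $U\ge0$ such that $\mathfrak z\int(1-e^{-U})dx<1/e$.

\medskip
The case $U=0$ gives the Poisson random point fields of constant intensity. Under \As{A1} the Gibbs measure is unique, hence tail trivial, and its $n$-point correlation function is at most $\mathfrak z^n$ \cite{Ru}. The Poincar\'e inequality of \cite{KL} holds with constant $(1-\mathfrak z\int(1-e^{-U}))^{-1}\le2$. That is, for bounded local $F$,
\begin{equation}\label{poinc}
\mathrm{Var}_\mu(F)\le2\int\sum_{x\in\mathsf s}|F(\mathsf s-\delta_x)-F(\mathsf s)|^2\,\mu(d\mathsf s).
\end{equation}

Let $0<\ell\le1$. Two points $x,y$ of a configuration form an \emph{$\ell$-pair} if $|x-y|\le\ell$, $\vr(x-y)\ge\ell/2$, and no third point lies within distance $5$ of their midpoint.

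\begin{lemma}\label{l:pairs}
For $R\ge2$, the number $F$ of $\ell$-pairs in $S_R$ satisfies $\mu(F\le c(R\ell)^d)\le C(R\ell)^{-d}$.
\end{lemma}
\begin{proof}
A ball of radius $5$ is empty with probability at least $e^{-\mathfrak z|S_5|}$, and $\sum_{s\in\mathsf s}U(x-s)$ has mean at most $\mathfrak z\int U$. The Gibbs property therefore gives $E[F]\ge c(R\ell)^d$. Removing a point changes $F$ by a bounded amount. It changes nothing unless the point is within distance $6$ of two points of $S_R$ that are at most $\ell$ apart. Hence \eqref{poinc} gives $\mathrm{Var}(F)\le C(R\ell)^d$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Equilibrium solutions}\label{s:22}

A weak solution $(\X,\B)$ consists of continuous adapted processes $X^i$ and independent $\{\mathcal F_t\}$-Brownian motions $B^i$ satisfying \eqref{isde}, the drift being absolutely summable and locally integrable in time. Filtrations satisfy the usual conditions. The solution is strong if $\X$ is an adapted function of $(\X_0,\B)$. We put $\mathsf X_t=\sum_i\delta_{X^i_t}$ and label the particles so that $|X^i_0|$ increases with $i$. Other labels differ from this one by an $\mathcal F_0$-measurable permutation.

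\begin{definition}
A weak solution is an \emph{equilibrium solution} if $\mathsf X_t$ has law $\mu$ for every $t$ and, for all $T>0$ and $0<\ve<1/2$,
\begin{equation}\label{hold}
\sup_i\ \sup_{0\le s<t\le T}\frac{|X^i_t-X^i_s|}{(1+|X^i_0|)^\ve\,(t-s)^{1/2-\ve}}<\infty\quad\text{a.s.}
\end{equation}
\end{definition}

The variables $\mathsf X_0(S(x,1))$ have bounded moments of all orders, so they a.s.\ grow more slowly than any power of $|x|$. Together with \eqref{hold}, this gives for all $T,\ve>0$
\begin{equation}\label{count}
\sup_{t\le T}\sup_x\,(1+|x|)^{-\ve}\,\mathsf X_t(S(x,1))<\infty\quad\text{a.s.}
\end{equation}

Let $Q(\X_0,\B)$ be the conditional law of $\X$ given $(\X_0,\B)$. We recall the construction of Yamada and Watanabe \cite[Chapter IV.1]{IW}. Take any coupling $(\X_0,\Y_0)$ of the initial law with itself and an independent $\B$. Given these, draw $\X$ and $\Y$ independently from $Q(\X_0,\B)$ and $Q(\Y_0,\B)$. Then $(\X,\B)$ and $(\Y,\B)$ have the law of the given solution and are solutions for one common filtration. If $\Y_0=\X_0$, we call $\Y$ a \emph{replica} of $\X$.

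\subsection{Assumptions on the interaction}

\noindent\As{A2} $K$ is odd and smooth on $\R^d\setminus\{0\}$. Moreover, $|K(x)|\le C/\vr(x)$ for $|x|\le1$, and $|\nabla^nK(x)|\le C|x|^{-30d}$ for $|x|\ge1$ and $n\le3$.

\medskip
The other two assumptions involve a fixed exponent $0<b\le3/2$. They are required for all large $R$, with constants independent of $R$. We set
\begin{gather*}
r=\exp(-R^b),\qquad \OO_R=\{z;\ |z|<R^{-1/400},\ \vr(z)>\exp(-2R^{2b})\},\\
A(x,z)=\int_{-1/2}^{1/2}\nabla K(x+uz)\,du .
\end{gather*}
Thus $A(x,z)z=K(x+z/2)-K(x-z/2)$. The next assumption says that a pair feels the displacement of a distant particle. Here $\partial_h$ acts on the variable $x$.

\medskip
\noindent\As{A3} Let $z\in\OO_R$ with $\vr(z)=r$, let $2\le|x|\le2R$, and let $R^{-1/50}\le|x-\tilde x|\le R^{-1/200}|x|$. Then there are a unit vector $h$ and a point $z_*\in S(z,r/4)$ such that
\[
|(\partial_hA(x,z)-\partial_hA(\tilde x,z))z_*|\ge r^{0.1}|z|.
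\]

The difference of two particles, in the absence of all others, has generator $\LL=\Delta+2K\cdot\nabla$. Two copies $z,w$ of it, driven by the same noise, have generator
\[
\LL_2=(\nabla_z+\nabla_w)^2+2K(z)\cdot\nabla_z+2K(w)\cdot\nabla_w .
\]
The last assumption says that $\vr$ behaves like the modulus of a planar Brownian motion, and that this two-body motion is unstable. We abbreviate $\vr=\vr(z)$ and write $\|\cdot\|$ for operator norms.

\medskip
\noindent\As{A4} There are constants $0<a\le1/2$ and $\lambda>0$, a smooth map $Z:\OO_R\to\R^d$, and a smooth function $H$ on $\{(z,w)\in\OO_R^2;\ 0<|z-w|<\vr^{1.1}\}$ such that:
\begin{enumerate}
\item[(1)] $|Z(z)-z|\le C\vr^{1+a}$, $\|\nabla Z-I\|\le C\vr^a$, $\|\nabla^2Z\|\le\vr^{-1}$, and $\|\nabla\LL Z\|\le C\vr^{-2}$;
\item[(2)] $y(z)=\log\vr(Z(z))$ satisfies $|\LL y|\le C\vr^{a-2}$;
\item[(3)] $\LL_2H\ge\lambda\vr^{-2}$, and
\[
\big|H-\log|z-w|\big|\le C,\quad|(\nabla_z+\nabla_w)H|\le\frac C\vr,\quad|\nabla_wH|\le\frac C{|z-w|}.
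\]
\end{enumerate}

\section{Statements of the main results}\label{s:3}

\begin{theorem}\label{t:1}
Assume \As{A1}--\As{A4}. Let $(\X,\B)$ be an equilibrium solution of \eqref{isde} and let $\tilde\X$ be a replica. Then
\begin{equation}\label{main}
P(\X=\tilde\X\text{ on }[0,t])=0\quad\text{for every }t>0 .
\end{equation}
Equivalently, the conditional law of $\X|_{[0,t]}$ given $(\X_0,\B)$ a.s.\ has no atoms. In particular, no equilibrium solution is strong, and pathwise uniqueness fails for almost every starting point.
\end{theorem}

\begin{theorem}\label{t:2}
Let $d\ge5$. There is an even, bounded, continuous potential $\Psi\ge0$, smooth outside the origin, with $\nabla\Psi\in L^2(\R^d)$ and $\Psi(x)=|x|^{-30d}$ for $|x|\ge1$, that has the following property. For every sufficiently small $\beta>0$, let $\mu$ be the unique Gibbs measure for $\beta\Psi$ with activity one. Then the solution of
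\[
dX^i_t=dB^i_t-\frac\beta2\sum_{j\ne i}\nabla\Psi(X^i_t-X^j_t)\,dt
\]
given by the upper Dirichlet form of $\mu$, started from $\mu$, is an equilibrium solution and satisfies \eqref{main}.
\end{theorem}

Let $\mathsf K_0,\mathsf K_1$ be the modified Bessel functions, and let $x^\perp=(-x_2,x_1)$.

\begin{theorem}\label{t:3}
Let $d=2$ and $K(x)=\gamma\,\mathsf K_1(|x|)\,x^\perp/|x|$ with $\gamma\ne0$. Let $\mu$ be the Poisson random point field of any constant intensity. Then \eqref{isde} has a weak solution such that $\mathsf X_t$ has law $\mu$ for all $t$. Every such solution is an equilibrium solution and satisfies \eqref{main}.
\end{theorem}

Besides the tail triviality of $\mu$, the theory of \cite{OT,KOT2} imposes four conditions on a weak solution.
\begin{itemize}
\item \As{AC} The law of $\mathsf X_t$ is absolutely continuous with respect to $\mu$.
\item \As{SIN} There are infinitely many particles, and they neither collide nor explode.
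\item \As{NBJ} Only finitely many particles visit a given ball in finite time.
\item \As{IFC} For each $m$, the equation for the first $m$ particles, with the paths of the others regarded as given, has a pathwise unique strong solution.
\end{itemize}
As explained in \cite[Section 1]{KOT2}, strong uniqueness is then deduced from the assertion that $\mathcal T_{\rm path}=\bigcap_m\sigma[X^i;\,i>m]$ is trivial under $Q(\X_0,\B)$. This is the step that fails.

\begin{corollary}\label{c:4}
In Theorems~\ref{t:2} and~\ref{t:3}, $\mu$ is tail trivial and the solutions satisfy \As{AC}, \As{SIN}, \As{NBJ}, and \As{IFC}. Nevertheless, $\mathcal T_{\rm path}$ is a.s.\ non-trivial under $Q(\X_0,\B)$.
\end{corollary}

\section{Proof of Theorem \ref{t:1}}\label{s:4}

Let $(\X,\B)$ and $(\Y,\B)$ be equilibrium solutions for a common filtration such that
\begin{equation}\label{init}
\sup_i|X^i_0-Y^i_0|\le1 .
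\end{equation}
We say that there is an \emph{$R$-defect} at time $t$ if
\[
|(X^k_t-Y^k_t)-(X^l_t-Y^l_t)|\ge R^{-0.01}\quad\text{for some $k,l$ with }X^k_0,X^l_0\in S_R .
\]
Let $T_R$ be the first time with an $R$-defect. In this section $R$ is large, $o(1)$ refers to $R\to\infty$, and all constants depend only on $K$ and $\mu$. We put
\[
R'=R^{0.9},\qquad\ell=R^{-0.1},\qquad D=r^{-1/(10d)},\qquad\ve=10^{-4}.
\]

\subsection{A priori bounds}

Consider the following conditions at time $t$. The first three are imposed on both $\X$ and $\Y$.
\begin{enumerate}
\item[(a)] $\mathsf X_t(S(x,1))\le(R+|x|)^\ve$ for all $x$.
\item[(b)] $|X^i_t-X^i_s|\le(R+|X^i_0|)^\ve(t-s)^{1/2-\ve}$ for all $i$ and all $s\le t$.
\item[(c)] At most one pair $\{k,l\}$ of particles in $S_D$ satisfies both $|X^k_t-X^l_t|\le2$ and $\vr(X^k_t-X^l_t)\le r^{0.3}$.
\item[(d)] If $t\in2\ell\mathbb Z$, then $\mathsf X_t$ has at least $cR^{0.8d}$ $\ell$-pairs in $S_{R'/2}$.
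\end{enumerate}
Let $\varsigma$ be the infimum of the times in $[0,1]$ at which one of them fails, with $\inf\emptyset=\infty$. Let $\Omega_R$ be the event that (a) and (b) hold throughout $[0,1]$. These events increase with $R$. By \eqref{hold} and \eqref{count}, $P(\Omega_R)\to1$ at a rate that depends only on the separate laws of $\X$ and $\Y$.

\begin{lemma}\label{l:apriori}
$P(\Omega_R\cap\{\varsigma\le1\})\le C/R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:pairs}, (d) fails with probability at most $CR^{0.1-0.8d}$. Suppose that (c) fails on $\Omega_R$. By (b), at some time in $r^{0.7}\mathbb Z\cap[0,1]$ there are then two distinct pairs in $S_{2D}$, each with distance at most $3$ and with $\vr\le2r^{0.3}$. Since the correlation functions are bounded, this has probability at most $Cr^{-0.7}D^{2d}r^{1.2}=Cr^{0.3}$.
\end{proof}

The theorem will follow from the next estimate.

\begin{proposition}\label{p:step}
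$P(\Omega_R\cap\{T_R\le1/2,\ T_{R'}>T_R+2R^{-0.009}\})\le CR^{-c}$.
\end{proposition}

Set $\sigma=\varsigma\wedge T_{R'}$. Until the proposition is proved, all processes are stopped at $\sigma\wedge1$.

\subsection{The motion of an isolated pair}

Let $s\le3/4$ be a stopping time with values in $2\ell\mathbb Z$. On $\{s<\sigma\}$, let $\{i,j\}$ be an $\ell$-pair of $\mathsf X_s$ in $S_{R'/2}$. We follow this pair up to time $s+2R^{-0.009}$, and write
\begin{gather*}
z=X^i-X^j,\qquad w=Y^i-Y^j,\qquad\vr=\vr(z),\\
\bar X=\tfrac12(X^i+X^j),\qquad\bar Y=\tfrac12(Y^i+Y^j),\qquad W=B^i-B^j.
\end{gather*}
By (b), $|z|\le R^{-1/300}$, and all other $X^l$ stay at distance at least $4$ from $\bar X$. Also $|w|\le1$, and all other $Y^l$ stay at distance at least $3$ from $\bar Y$. For $X^l_0\in S_{R'}$ this holds because there is no $R'$-defect, and for the remaining $l$ it follows from \eqref{init} and (b). Hence
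\begin{equation}\label{pair}
dz=dW+(2K(z)+g)\,dt,\qquad dw=dW+(2K(w)+\tilde g)\,dt,
\end{equation}
where
\[
g=\sum_{l\ne i,j}A(\bar X-X^l,z)z,\qquad\tilde g=\sum_{l\ne i,j}A(\bar Y-Y^l,w)w .
\]
By (a) and \As{A2}, $|g|+|\tilde g|\le CR^\ve\le\vr^{-0.1}$. We put $f=g-\tilde g$.

We always stop before $\vr$ falls below $\exp(-R^{2b})$, so that \As{A4} applies. The words \emph{drift} and \emph{variance rate} will refer to the clock $d\tau=\vr^{-2}dt$, unless real time is mentioned. It\^o's formula gives the following three facts.

\smallskip
\noindent(F1) The process $y=y(z)=\log\vr+o(1)$ has drift $O(\vr^a)$ and variance rate $2+o(1)$. So for fixed $\eta>0$, the drift of $e^{\eta y}$ is $(\eta^2+o(1))e^{\eta y}$. In particular, $y-e^{ay/2}$ is a supermartingale and $y+e^{ay/2}$ is a submartingale. Taking $\eta=2$, we see that from any level $\vr\le h$, the mean real time until $\vr=h$ or until we stop is at most $Ch^2$.

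\smallskip
\noindent(F2) While $0<|z-w|<\vr^{1.1}$, the process $H=H(z,w)$ has variance rate at most $C$ and drift at least
\[
\lambda-o(1)-C|f|\vr^2/|z-w| .
\]

\noindent(F3) While $|z-w|<\vr^{1.1}$, the process $\xi=Z(z)-Z(w)$ satisfies $|\xi|=(1+o(1))|z-w|$ and
\[
d\xi=G\,dW+\{\nabla Z(z)f+O(|\xi|\vr^{-2})\}\,dt,\qquad\|G\|\le(1+o(1))|\xi|/\vr .
\]

\begin{lemma}\label{l:dive}
With probability at least $1/2$ given $\mathcal F_s$, either $\sigma\le s+\ell$, or one of the $\ell$-pairs in $S_{R'/2}$ reaches $\vr=r$ by time $s+\ell$.
\end{lemma}
\begin{proof}
Stop each pair when $\vr\in\{r,3\ell\}$. For each pair,
\[
\frac{y-e^{ay/2}-\log r+1}{\log(2\ell)-\log r+1}
\]
is a non-negative supermartingale. It starts below $1-cR^{-b}$ and is at least $1$ when $\vr=3\ell$. Different pairs are driven by independent Brownian motions, so the product of these processes is a supermartingale. By (d), the probability that all pairs stop at $3\ell$ is at most $\exp(-cR^{0.8d-b})=o(1)$.

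Iterating the bound on the mean time in (F1), a given pair is still running at time $s+\ell$ with probability at most $2^{-c/\ell}$. There are at most $R^d$ pairs, so the lemma follows.
\end{proof}

\subsection{Magnification of a small difference}

We call the pair \emph{split} if $r^2\le\vr\le r^{1/2}$ and $|z-w|\ge\vr^{1.2}$. In this subsection $T\le s+\ell$ is a stopping time, and we work conditionally on $\mathcal F_T$ on the event that
\begin{equation}\label{atT}
T<\sigma,\qquad T_R\le T\le T_R+R^{-0.03},\qquad\vr_T=r,\qquad|z_T-w_T|<r^{1.2}.
\end{equation}
The encounter is so brief that the other particles move almost freely during it. As a result, $f$ is essentially a fixed non-zero polynomial of the noise and of $z$.

\begin{lemma}\label{l:force}
There are a standard Brownian motion $W'$ of dimension at most $d^2$, started at time $T$ and orthogonal to $W$, and an $\mathcal F_T$-measurable $\R^d$-valued polynomial $\mathsf P$ of degree at most $2$, with the following property. Let
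\[
u_t=\frac{z_t-z_T}r,\qquad v_t=\frac{W'_t}r,\qquad m=\max\{|\mathsf P(u,v)|;\ |u|\le\tfrac14,\ |v|\le1\}.
\]
Then $m\ge r^{2.1}$, and for $T\le t\le(T+r^{1.8})\wedge\sigma$,
\begin{equation}\label{force}
|f_t-\mathsf P(u_t,v_t)|\le r^{0.1}m(1+|u_t|)+CR^\ve|z_t-w_t| .
\end{equation}
\end{lemma}
\begin{proof}
Replacing $w$ by $z$ in $\tilde g$, we have $f=Jz+O(R^\ve|z-w|)$, where
\[
J=\sum_{l\ne i,j}A(\bar X-X^l,z)-\sum_{l\ne i,j}A(\bar Y-Y^l,z).
\]
In each sum, the particles that lie outside $S_{D/2}$ at time $T$ contribute $O(r^2)$, by (a), (b), and \As{A2}. By (b), the particles inside move at most $r^{0.89}$ during the interval.

At time $T$ the exceptional pair in (c) is $\{i,j\}$, for both $\X$ and $\Y$. Hence every other particle of $S_{D/2}$ feels a force of at most $r^{-0.31}$ throughout the interval. Its increment is therefore that of its Brownian motion, up to an error $r^{1.49}$. Since $K$ is odd, the increments of $\bar X$ and $\bar Y$ equal that of $(B^i+B^j)/2$ to the same accuracy. Taylor's formula now gives
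\[
J_t=J_T+\Gamma(z_t-z_T)+N_t+O(r^{1.3}).
\]
Here $\Gamma$ is linear, and $N$ is a linear function of the increments of $(B^i+B^j)/\sqrt2$ and of finitely many $B^l$ with $l\ne i,j$. All coefficients are $\mathcal F_T$-measurable. Let $W'$ be the projection of these increments onto the orthogonal complement of the kernel of that linear function. Then $N=\Sigma W'$ for a linear map $\Sigma$, and we set
\[
\mathsf P(u,v)=(J_T+r\Gamma u+r\Sigma v)(z_T+ru).
\]
Thus $|J_tz_t-\mathsf P(u_t,v_t)|\le Cr^{1.3}|z_T|(1+|u_t|)$. Since $|z_T|\ge r$, both claims follow once we prove
\begin{equation}\label{mlow}
m\ge r^{1.1}|z_T| .
\end{equation}

By (b) and \eqref{atT}, the defect of time $T_R$ still has size at least $R^{-0.01}/2$ at time $T$. So for one of its two labels, say $k$, the points $x=\bar X_T-X^k_T$ and $\tilde x=\bar Y_T-Y^k_T$ satisfy $|x-\tilde x|\ge R^{-0.01}/4$. We have $k\ne i,j$ because $|z_T-w_T|<r^{1.2}$, and hence $4\le|x|\le2R$. If $X^k_0\in S_{R'}$, then $|x-\tilde x|\le R^{-0.009}$ because $T<T_{R'}$. Otherwise $|x|\ge R'/4$ and $|x-\tilde x|\le CR^\ve$. In both cases \As{A3} applies and provides $h$ and $z_*=z_T+ru$ with $|u|\le1/4$.

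An increment $h$ of $B^k$ alone changes $N$ by $-(\partial_hA(x,z_T)-\partial_hA(\tilde x,z_T))$. This matrix is therefore $\Sigma v$ for some $|v|\le1$. Consequently
\[
2m\ge|\mathsf P(u,v)-\mathsf P(u,-v)|=2r|(\Sigma v)z_*|\ge2r^{1.1}|z_T|,
\]
which is \eqref{mlow}.
\end{proof}

All norms on a finite-dimensional space of polynomials are equivalent. Hence the coefficients of $\mathsf P$ are $O(m)$, and
\begin{equation}\label{fup}
|f|\le Cm(1+|u|+|v|)^2+CR^\ve|z-w| .
\end{equation}

\begin{lemma}\label{l:split}
With probability at least $c$ given $\mathcal F_T$, either $\sigma\le T+r^{1.8}$, or the pair is split at some time in $[T,T+r^{1.8}]$.
\end{lemma}
\begin{proof}
We stop if $\sigma$ occurs or the pair is split, and count this as success in each of the four steps below. We also stop if $\vr$ leaves $(r^2,r^{1/2})$ or $t=T+r^{1.8}$. The bounds obtained in the steps exclude these last two possibilities. Before we stop, $|z-w|<\vr^{1.2}$, so (F2), (F3), and \eqref{force} are available.

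\emph{Step 1: reaching a point where the force is large.} Let $(u_*,v_*)$ attain the maximum $m$. Choose a constant $c_1\le1/8$ such that $|\mathsf P-\mathsf P(u_*,v_*)|\le m/4$ within distance $2c_1$ of this point. In the time variable $(t-T)/r^2$, and while $|u|\le1/2$, the process $(u,v)$ is a non-degenerate Brownian motion with bounded drift, by \eqref{pair} and \As{A2}. By Girsanov's theorem, with probability at least $c$ it comes within distance $c_1$ of $(u_*,v_*)$ before time $T+r^2$, without leaving $\{|u|\le1/2,\ |v|\le2\}$.

\emph{Step 2: creating a difference.} Let $t_0$ be a small constant, and consider the next real time interval of length $t_0r^2$. Stop as soon as $|\xi|\ge t_0mr^2/8$. The martingale term in (F3) then has $L^2$-norm at most $Ct_0^{3/2}mr^2$. So with probability at least $1/2$, this term is at most $t_0mr^2/8$ and $(u,v)$ stays within distance $2c_1$ of $(u_*,v_*)$.

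Suppose that on this event we did not stop. By \eqref{force}, the term $\nabla Z(z)f$ would contribute a vector of length at least $t_0mr^2/2$, and the remaining term at most $Ct_0^2mr^2$. The increment of $\xi$ would exceed $t_0mr^2/4$, which is impossible. We thus reach a time at which
\[
|\xi|\ge c_2mr^2,\qquad|u|\le1/2,\qquad|v|\le2,
\]
where $c_2=t_0/8$.

\emph{Step 3: making the difference dominate the force.} Let $\Theta$ and then $M$ be large constants, and restart the clock. For $0\le\tau\le\Theta/M$, change the measure so that $dW$ acquires the term $-M\vr^{-1}|\nabla y|^{-1}\nabla y\,dt$. The density has second moment bounded in terms of $M\Theta$. Hence an event of probability $1/2$ under the new measure has probability at least $c(M,\Theta)$ under the old one.

We work under the new measure, as long as $|\xi|\ge c_2mr^2e^{-2\Theta}$ and $|u|+|v|\le10$. The drift of $y$ lies in $[-1.1M,-0.9M]$. By (F3) and \eqref{fup}, the drift of $\log|\xi|$ is at least
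\[
-(1+o(1))M-Ce^{2\Theta}\ge-1.1M .
\]
The drift of $u$ is at most $(M+C)\vr/r$ in norm. The variance rates of $y$, $\log|\xi|$, $u$, and $v$ are bounded by $C$. If $M$ is large, then with probability at least $1/2$ all their martingale parts stay below $1/10$ in norm up to clock time $\Theta/M$.

On this event $\vr\le2re^{-0.9M\tau}$, so the drift moves $u$ by at most $3$. Also $\log|\xi|$ decreases by at most $1.1\Theta+0.1$. The two provisional bounds therefore persist. We end at a level $\vr_1\in[cre^{-1.1\Theta},2r]$ with
\begin{equation}\label{ignite}
|\xi|\ge\Lambda m\vr_1^2,\qquad|u|+|v|\le10,\qquad\text{where }\Lambda=ce^{0.7\Theta}.
\end{equation}

\emph{Step 4: exponential growth.} We return to the original measure and restart the clock. The constants $C,C_1$ in this step do not depend on $\Theta$. Let $\eta=\lambda/1000$.

By the exponential martingale inequality, with probability at least $3/4$ the martingale parts of $y$ and $H$ are bounded in absolute value by $C+\eta\tau$ for all $\tau$. While this holds, (F1) gives
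\begin{equation}\label{rhob}
C^{-1}\vr_1e^{-2\eta\tau}\le\vr\le C\vr_1e^{2\eta\tau}.
\end{equation}
Then $(u,v)$ has drift $O(e^{2\eta\tau})$ and variance rate $O(e^{4\eta\tau})$. We apply Doob's inequality on the intervals $[0,n]$ and sum over $n$. Outside a further event of probability $1/4$, this gives $|u|+|v|\le Ce^{3\eta\tau}$ for all $\tau$.

On the remaining event, (F2) and \eqref{fup} show that the drift of $H$ is at least
\[
\tfrac34\lambda-C_1m\vr_1^2e^{10\eta\tau}/|\xi| .
\]
As long as the subtracted term is at most $\lambda/4$, we get from \eqref{ignite}
\begin{equation}\label{grow}
|\xi|\ge C^{-1}\Lambda m\vr_1^2e^{\lambda\tau/3}.
\end{equation}
This in turn bounds the subtracted term by $C/\Lambda$. We fix $\Theta$ so large that $C/\Lambda<\lambda/8$. By continuity, \eqref{grow} then holds until we stop.

Since $m\vr_1^2\ge r^{4.2}$ and $|\xi|<1$, we stop before $\tau=15\lambda^{-1}\log(1/r)$. Up to that time, \eqref{rhob} gives $r^{1.04}\le\vr\le r^{0.96}$, so the real time elapsed is $o(r^{1.8})$. We therefore stop because $\sigma$ occurs or because the pair is split.
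\end{proof}

\subsection{Return of a split pair}

\begin{lemma}\label{l:return}
Suppose that the pair is split at a stopping time $T'\le s+2\ell$ with $T'<\sigma$. Then $\sigma\le T'+R^{-0.009}$ with probability at least $1-CR^{-c}$ given $\mathcal F_{T'}$.
\end{lemma}
\begin{proof}
Stop at $\sigma$ or at the first of the following events:
\begin{align*}
&\text{(i) }\vr=R^{-0.005};&&\text{(ii) }\vr=\exp(-R^{2b});\\
&\text{(iii) }t=T'+R^{-0.009};&&\text{(iv) }|z-w|=\vr^{1.4}.
\end{align*}
In case (i) we have $|z-w|\ge R^{-0.007}$. This is an $R'$-defect, so $\sigma$ has occurred. The submartingale $y+e^{ay/2}$ is negative and starts above $-3R^b$, so (ii) has probability at most $CR^{-b}$. By (F1) and Markov's inequality, (iii) has probability at most $CR^{-0.001}$.

It remains to treat (iv). Before we stop, $|f|\vr^2/|z-w|\le\vr^{0.5}$. So $H$ has drift at least $\lambda/2$ wherever it is defined. For a small constant $p>0$, let $\varphi\ge0$ be smooth with $\varphi(x)=0$ for $x\le0$ and $\varphi(x)=e^{px}$ for $x\ge1$. Put
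\[
\Phi=\varphi(1.2y-H)\,e^{0.2py}.
\]
This function vanishes when $|z-w|\ge C\vr^{1.2}$, so it extends smoothly by zero to $|z-w|\ge\vr^{1.1}$.

Where $1.2y-H\ge1$, we have $\Phi=e^{p(1.4y-H)}$, and its drift is at most $(-p\lambda/3+Cp^2)\Phi\le0$. Elsewhere its drift is at most $Ce^{0.2py}$. By (F1), $\Phi-C'e^{0.2py}$ is thus a supermartingale if $C'$ is large. Initially $\Phi\le Ce^{0.2py}$, and $e^{0.2py}\le CR^{-0.001p}$ throughout. In case (iv) we have $\Phi\ge c$. Hence (iv) has probability at most $CR^{-0.001p}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{p:step}]
On $\{T_R\le1/2\}$, consider the first $\lceil R^{0.01}\rceil$ times $s\in2\ell\mathbb Z$ after $T_R$. All the intervals $[s,s+2\ell]$ end before $T_R+R^{-0.03}$. In each interval we apply Lemma~\ref{l:dive}. We then apply Lemma~\ref{l:split} to the first pair that reaches $\vr=r$, unless that pair is already split.

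Thus in each interval, with conditional probability at least $c$, either $\sigma$ occurs or some pair is split. The probability that this happens in no interval is at most $\exp(-cR^{0.01})$. We apply Lemma~\ref{l:return} at the first success. It follows that $\sigma\le T_R+2R^{-0.009}$ outside an event of probability $CR^{-c}$. Lemma~\ref{l:apriori} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
We may assume $t\le1/2$. Partition $\R^d$ into cubes of diameter one. For $n\ge2$, define $\Y^{(n)}_0$ by resampling the $n$-th coordinate of $\X_0$, conditionally on all other coordinates and on the cube that contains it. By the Gibbs property, this conditional law has a density. Thus $\Y^{(n)}_0$ has the law of $\X_0$, satisfies \eqref{init}, and a.s.\ differs from $\X_0$ in exactly one coordinate.

Construct $(\X,\Y^{(n)},\B)$ as in Section~\ref{s:22}. Almost surely $T_R=0$ for all large $R$. Given $R_0$, define $R_k$ by $R_{k+1}^{0.9}=R_k$. If $R_0$ is large, then $\sum_k2R_k^{-0.009}\le t$, and Proposition~\ref{p:step} gives
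\begin{equation}\label{unif}
P(T_{R_0}>t)\le P(\Omega_{R_0}^c)+C\sum_{k\ge1}R_k^{-c}.
\end{equation}
The right-hand side tends to zero as $R_0\to\infty$, uniformly in $n$.

The random measure $Q(\X_0,\B)$ can be approximated in probability by functions of $\B$ and finitely many coordinates of $\X_0$. Hence $Q(\Y^{(n)}_0,\B)\to Q(\X_0,\B)$ weakly, in probability. Therefore $(\X,\Y^{(n)})$ converges in law to $(\X,\tilde\X)$.

Let $\pi$ be the probability in \eqref{main}, and suppose that $\pi>0$. Choose $R_0$ so that \eqref{unif} is at most $\pi/4$. Then choose $N$ with $P(X^N_0\in S_{R_0})\le\pi/4$. The condition
\[
\max_{i\le N}\ \sup_{s\le t}|X^i_s-Y^{(n),i}_s|<\tfrac12R_0^{-0.01}
\]
defines an open set of pairs of paths, so the lower limit of its probability is at least $\pi$. But it implies that $T_{R_0}>t$ or $X^N_0\in S_{R_0}$, so its probability is at most $\pi/2$. This contradiction proves \eqref{main}.
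\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:5}

\subsection{The potential}

For a unit vector $e$, the average of $(n\cdot e)^2-2(n\cdot e)^4$ over unit vectors $n$ is
\[
\frac1d-\frac6{d(d+2)}=\frac{d-4}{d(d+2)}>0 .
\]
By approximating the uniform measure, we find a finite set $\mathcal N$ of unit vectors, no two of them parallel, such that
\begin{equation}\label{design}
\sum_{n\in\mathcal N}\{(n\cdot e)^2-2(n\cdot e)^4\}\ge c\quad\text{for all unit vectors }e.
\end{equation}
Let $a=1/20$. Take $\chi\in C_0^\infty((-1,1))$ equal to $1$ on $[-1/2,1/2]$. Take a smooth radial function $\omega$ equal to $1$ on $S_1$ and supported in $S_2$. Define
\[
V(x)=\sum_{k\ge4}\omega(kx)\,2^{-ak}\chi(k+\log_2\vr(x))\sum_{n\in\mathcal N}\cos(2^{(1+a)k}\,n\cdot x).
\]
Let $\Psi=V+\Psi_0$. Here $\Psi_0$ is smooth, positive, and radial, equals a constant larger than $\sup|V|$ on $S_{1/2}$, and equals $|x|^{-30d}$ outside $S_1$.

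The series converges uniformly, and near any $x\ne0$ it has finitely many non-zero terms. So $\Psi\ge0$ is even, bounded, continuous, and smooth outside the origin. The $k$-th term has gradient $O(2^k)$ and is supported in a set of volume $O(4^{-k}k^{2-d})$ on which $\vr\asymp2^{-k}$. At most two terms overlap at any point. Hence $|\nabla V|\le C/\vr$ and $\nabla\Psi\in L^2$. For small $\beta$, \As{A1} holds with $U=\beta\Psi$, and \As{A2} holds with $K=-\frac\beta2\nabla\Psi$. We take $b=1/1000$.

\subsection{Verification of \As{A3}}

Let $h,e$ be unit vectors and $\phi=\partial_h\partial_e|x|^{-\alpha}$, where $\alpha=30d$. We claim that $\nabla^2\phi(x)\ne0$ when $|x|=1$.

Otherwise $\phi$ and $\nabla\phi$ also vanish at $x$, by homogeneity. The equations $\phi(x)=0$ and $\Delta\phi(x)=0$ read
\[
h\cdot e=(\alpha+2)(h\cdot x)(e\cdot x),\qquad h\cdot e=(\alpha+4)(h\cdot x)(e\cdot x).
\]
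So $h\cdot e=0$, and $\phi$ is a non-zero multiple of $(h\cdot x)(e\cdot x)|x|^{-\alpha-4}$. Then the Hessian $h\otimes e+e\otimes h$ of $(h\cdot x)(e\cdot x)$ must vanish, which is false.

By compactness and scaling, $\|\nabla^2\phi(x)\|\ge c|x|^{-\alpha-4}$ for all $h,e,x$. In \As{A3} we have $|x-\tilde x|+|z|=o(|x|)$. Taylor's formula therefore gives, for a suitable unit vector $h$,
\[
|(\partial_hA(x,z)-\partial_hA(\tilde x,z))z|\ge c|x|^{-\alpha-4}|x-\tilde x||z|\ge R^{-C}|z|\ge r^{0.1}|z| .
\]

\subsection{Verification of \As{A4}}

On $\OO_R$ only indices $k\le CR^{2b}$ contribute to $V$, and $\omega(kz)=1$ for these. So we may take $\LL=\Delta-\nabla V_\beta\cdot\nabla$, where
\[
V_\beta=\sum_jv_j(z)\cos(q_j\cdot z),\qquad v_j=\beta2^{-ak}\chi(k+\log_2\vr),\qquad q_j=2^{(1+a)k}n,
\]
and $j=(k,n)$.

By an \emph{oscillating sum of size $\vr^\theta$} we mean a sum $\sum_pF_p(z)e^{\mathrm ip\cdot z}$, with boundedly many terms at each point, such that $\nabla^nF_p=O(\vr^{\theta-n})$ for all $n$. We also require that each $p\ne0$ satisfies $|p|\asymp\vr^{-1-a}$ on the support of $F_p$. If the supports of $v_j$ and $v_l$ meet and $j\ne l$, then $|q_j\pm q_l|\asymp\vr^{-1-a}$ there. Hence linear and quadratic expressions in the modes of $V_\beta$ are oscillating sums. Differentiation acts on each term as multiplication by $\mathrm ip$, up to an oscillating sum of size $\vr^{\theta-1}$.

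Define
\[
Z(z)=z+\sum_jv_j(z)\,\frac{q_j}{|q_j|^2}\,\sin(q_j\cdot z).
\]
Then $Z-z=O(\vr^{1+2a})$ and $\nabla Z-I=O(\vr^a)$. Also $\|\nabla^2Z\|\le C\beta/\vr\le1/\vr$ for small $\beta$. In
\[
\LL Z=(\Delta Z-\nabla V_\beta)-(\nabla Z-I)\nabla V_\beta,
\]
the leading terms of $\Delta Z$ and $\nabla V_\beta$ cancel. So $\LL Z$ is an oscillating sum of size $\vr^{a-1}$, and $\nabla\LL Z=O(\vr^{-2})$. This proves (1). Since $\log\vr$ is harmonic, the chain rule and the bounds on $\nabla Z-I$ and $\LL Z$ give (2).

For (3), put $\xi=Z(z)-Z(w)$, $e=\xi/|\xi|$, and $G=\nabla Z(z)-\nabla Z(w)$. Then
\[
\LL_2\log|\xi|=\frac{e\cdot(\LL Z(z)-\LL Z(w))}{|\xi|}+\frac{\|G\|_{\rm HS}^2-2|G^{\mathsf T}e|^2}{|\xi|^2}.
\]
We have $z-w=\xi+O(\vr^a|\xi|)$ and $|z-w|\vr^{-1-a}\le\vr^a$. Linearizing in $z-w$ therefore gives $\LL_2\log|\xi|=F(z,e)+O(\vr^{a-2})$, where
\[
F(z,e)=e\cdot\partial_e\LL Z+\|\partial_e\nabla Z\|_{\rm HS}^2-2|(\partial_e\nabla Z)^{\mathsf T}e|^2 .
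\]
This is an oscillating sum $\sum_pF_p(z,e)e^{\mathrm ip\cdot z}$ of size $\vr^{-2}$, polynomial in $e$. Its first term contributes $O(\vr^{a-2})$ to $F_0$. To leading order,
\[
\partial_e\nabla Z=-\sum_jv_j|q_j|\,(n\cdot e)\,n\otimes n\,\sin(q_j\cdot z).
\]
Hence, by \eqref{design}, there is $\lambda>0$ such that
\[
F_0=\frac12\sum_jv_j^2|q_j|^2\{(n\cdot e)^2-2(n\cdot e)^4\}+O(\vr^{a-2})\ge2\lambda\vr^{-2}.
\]

We remove the oscillating part by setting
\[
H=\log|\xi|+H_1(z,e),\qquad H_1=\sum_{p\ne0}|p|^{-2}F_p(z,e)e^{\mathrm ip\cdot z}.
\]
The function $H_1$ and its derivatives in $e$ are $O(\vr^{2a})$, and their gradients in $z$ are $O(\vr^{a-1})$. Moreover, $(\nabla_z+\nabla_w)e$ and $\nabla V_\beta$ are $O(\vr^{-1})$, and $\LL_2e=O(\vr^{-2})$. It follows that
\[
\LL_2H_1=\Delta_zH_1+O(\vr^{a-2})=-(F-F_0)+O(\vr^{a-2}),
\]
where $\Delta_z$ is taken at fixed $e$. Thus $\LL_2H\ge\lambda\vr^{-2}$. The other bounds in (3) follow from the same estimates and from $\nabla_we=O(|z-w|^{-1})$.

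\subsection{The solution}

The potential $\Psi$ is bounded, of Ruelle's class, and smooth outside the origin, and $\nabla\Psi\in L^1\cap L^2$. So the upper Dirichlet form gives a $\mu$-reversible diffusion. Its particles neither collide nor explode nor enter from infinity, and they solve \eqref{isde}; see \cite{Os} and \cite[Lemmas 2.6--2.9 and Section 7.2]{KOT}.

We check \eqref{hold} by the Lyons--Zheng argument. The time reversal on $[0,T]$ solves the same ISDE, with Brownian motions $\hat B^i$. Subtracting the two equations gives
\[
2(X^i_t-X^i_s)=(B^i_t-B^i_s)-(\hat B^i_{T-s}-\hat B^i_{T-t}).
\]
By the Borel--Cantelli lemma, the $(1/2-\ve)$-H\"older seminorms of $B^i$ and $\hat B^i$ are a.s.\ $O((1+|X^i_0|)^\ve)$ and $O((1+|X^i_T|)^\ve)$, uniformly in $i$. Taking $s=0$ and $t=T$ shows that $1+|X^i_T|=O(1+|X^i_0|)$. This yields \eqref{hold}, and Theorem~\ref{t:1} applies.\qed

\section{Proofs of Theorem \ref{t:3} and Corollary \ref{c:4}}\label{s:6}

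\subsection{Verification of the assumptions}

Assumptions \As{A1} and \As{A2} are clear. We take $b=1.1$.

In \As{A3} we have $|z|=r$ and $\nabla_xA(x,z)=\nabla^2K(x)+O(r)$. Since $K=-\gamma\nabla^\perp\mathsf K_0(|x|)$, we have $\Delta K=K$ outside the origin. Both $\mathsf K_1(s)$ and $-\mathsf K_1'(s)$ are at least $ce^{-2s}$. Using polar coordinates, we obtain
\[
\|\nabla^2K(x)-\nabla^2K(\tilde x)\|\ge c|K(x)-K(\tilde x)|\ge e^{-CR}.
\]
Every matrix $M$ satisfies $|Mz_*|\ge\|M\|r/4$ for some $z_*\in S(z,r/4)$. Since $r^{0.1}=o(e^{-CR})$, \As{A3} follows.

In \As{A4} we take $Z(z)=z$. Then (1) holds, and $\LL y=0$ because $K(z)\perp z$. For (3) we identify $\R^2$ with $\mathbb C$. Near the origin, $K(z)-\mathrm i\gamma/\bar z$ has gradient $O(|\log\vr|)$. With $\psi=\arg(z-w)-\arg z$, this gives
\[
\frac{2(K(z)-K(w))}{z-w}=\frac{-2\mathrm i\gamma e^{-2\mathrm i\psi}+o(1)}{\vr^2}.
\]
Put $\kappa(\psi)=-2\gamma(1+\cos2\psi)$. For any smooth function $h$ on the circle,
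\[
\vr^2\LL_2\{\log|z-w|+h(\psi)\}=-\tfrac12\kappa'+h''+\kappa h'+o(1).
\]
Let $p>0$ be the invariant probability density of $\partial^2+\kappa\partial$. Then $\kappa p-p'$ is constant. Since $\kappa$ is not constant, neither is $p$. Therefore
\[
2\lambda:=-\frac12\int\kappa'p=\frac12\int\kappa p'=\frac12\int\frac{(p')^2}p>0 .
\]
By the Fredholm alternative, $h''+\kappa h'=2\lambda+\kappa'/2$ has a smooth solution $h$. The function $H=\log|z-w|+h(\psi)$ satisfies (3).

\subsection{Solutions with Poisson marginals}

\emph{The bound \eqref{hold}.} Let $\X$ be any weak solution with marginals $\mu$. Fix $x$ and put $N_t=\sum_je^{-|X^j_t-x|/2}$, which has bounded moments of all orders. Let $\phi$ be smooth with support in $S(x,2)$. We may sum It\^o's formula over $i$, because $K\in L^1$ and the marginals are Poisson. As in \cite{Sc}, we symmetrize the interaction term:
\[
\Big|\frac12\sum_{i\ne j}(\nabla\phi(X^i)-\nabla\phi(X^j))\cdot K(X^i-X^j)\Big|\le C\|\nabla^2\phi\|_\infty N^2 .
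\]
Thus, in real time, $\sum_i\phi(X^i)$ has drift at most $C\|\nabla^2\phi\|_\infty(N+N^2)$ and variance rate at most $C\|\nabla\phi\|_\infty^2N$.

Let $\sqrt\tau\le\eta\le1$, and consider a particle that lies in $S(x,1)$ at time $s$. Around it there is an empty open annulus of outer radius at most $\eta$ and width at least $c\eta/N_s$. Choose an $\mathcal F_s$-measurable $\phi\ge0$ that is supported in this annulus, equals $1$ on its middle circle, and satisfies $\|\nabla^n\phi\|_\infty\le C(N_s/\eta)^n$ for $n=1,2$. If the particle moves a distance $\eta$, then $\sum_i\phi(X^i)$ rises from $0$ to at least $1$. There are at most $CN_s$ such particles. The Burkholder and H\"older inequalities thus give, for every $q\ge2$,
\begin{equation}\label{mod}
P\Big(\exists i:\ X^i_s\in S(x,1),\ \sup_{s\le t\le s+\tau}|X^i_t-X^i_s|\ge\eta\Big)\le C_q\Big(\frac{\sqrt\tau}\eta\Big)^q .
\end{equation}

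Apply this with $\tau=2^{-k}$, $\eta=\tau^{1/2-\ve}$, $s\in\tau\mathbb Z\cap[0,T]$, and $x\in\mathbb Z^2$ with $|x|\le2^{k/\ve}$. If $q$ is large, the Borel--Cantelli lemma shows that none of these events occurs for $k$ beyond some random $k_0$. For a given $i$, let $k\ge k_0$ be minimal with $2^{k/\ve}\ge|X^i_0|+T2^k+3$. The particle moves at most $1$ in each step of length $2^{-k}$, so it stays in the region covered. By dyadic chaining, its H\"older seminorm is at most $C2^k\le C2^{k_0}(1+|X^i_0|)^\ve$. This is \eqref{hold}, so Theorem~\ref{t:1} applies.

\smallskip
\emph{Existence.} Let $K_n$ be $K$ times a smooth radial cut-off with values in $[0,1]$, supported in $\{1/n\le|x|\le n/4\}$ and equal to $1$ on $\{2/n\le|x|\le n/8\}$. On the torus $(\R/n\mathbb Z)^2$, solve the finite system with kernel $K_n$ and Poisson initial data. Since $K_n$ is divergence free, the Poisson law is preserved.

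The estimate \eqref{mod} holds uniformly in $n$. Hence the labeled paths, lifted to the plane, and the random constants in \eqref{hold} are tight. Any limit point $(\X,\B)$ has marginals $\mu$, and $\B$ is a Brownian motion for the joint filtration. For fixed $m$, the drift computed with $K_m$ passes to the limit. The error made by replacing $K_n$ with $K_m$ satisfies
\[
E\int_0^T\sum_i1_{S_L}(X^i_t)\sum_{j\ne i}|K_n-K_m|(X^i_t-X^j_t)\,dt\le CTL^2\|K_n-K_m\|_{L^1}.
\]
The same bound holds for the limit process, with $K$ in place of $K_n$. Letting $m\to\infty$, we see that $(\X,\B)$ solves \eqref{isde}. This proves Theorem~\ref{t:3}.\qed

\subsection{Proof of Corollary \ref{c:4}}

Tail triviality follows from \As{A1}. Condition \As{AC} is clear, and \As{NBJ} follows from \eqref{hold}.

For \As{SIN} it remains to exclude collisions of vortices. Let $z=X^i-X^j$, and let $g$ be as in \eqref{pair}. Until $z$ vanishes, $\log|z|$ is the sum of a continuous local martingale and $\int z\cdot g\,|z|^{-2}dt$. Under $\mu$, the sum of $|g|/|z|$ over all pairs in a ball has finite mean, because $K$ is integrable and $1/|z|$ is locally integrable. So the integral has finite variation on bounded intervals. A continuous local martingale cannot tend to $-\infty$, and hence $z$ never vanishes.

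Now fix $m$, and regard $\B$ and $(X^j)_{j>m}$ as given. The equation for the first $m$ particles is then an ordinary differential equation for $(X^i-B^i)_{i\le m}$. By \As{SIN}, \As{NBJ}, \eqref{count}, and \As{A2}, its right-hand side is Lipschitz in a neighbourhood of the given trajectory on each bounded time interval. So the trajectory is its only solution. It is also the limit of the solutions obtained with smooth compactly supported truncations of $K$. Hence it is an adapted function of the data, which proves \As{IFC}.

Finally, \As{IFC} shows that under $Q(\X_0,\B)$ the whole process $\X$ is a function of $(X^j)_{j>m}$, for every $m$. Thus every event agrees with an event in $\mathcal T_{\rm path}$ up to a null set. By \eqref{main}, $Q(\X_0,\B)$ has no atoms, so $\mathcal T_{\rm path}$ is not trivial.\qed

\section{Concluding remarks and questions}\label{s:7}

\noindent{\bf 1.} A replica has the same law as the original solution. Our results therefore do not disprove uniqueness in law, and they do not conflict with \cite[Theorem 3.2]{KOT}, which assumes it. They show that this assumption cannot in general be verified by way of pathwise uniqueness. They also show that, for our examples, no approximation built from $(\X_0,\B)$ alone can converge in probability to an equilibrium solution. This includes Lang's finite-volume scheme.

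\noindent{\bf Question 1.} Is the solution in Theorem~\ref{t:3} unique in law?

\smallskip
\noindent{\bf 2.} The results of \cite{La,Fr,Ta,Ts} rest on direct estimates and are unaffected. Theorem~\ref{t:1} does not apply to the Ginibre, Coulomb, or Lennard-Jones systems, and we do not claim that pathwise uniqueness fails for them. By Corollary~\ref{c:4}, however, a proof for these systems has to use more than tail triviality, \As{AC}, \As{SIN}, \As{NBJ}, and \As{IFC}.

\noindent{\bf Question 2.} Which bound on the magnification of errors during a close encounter, relative to the decay of $K$, is sufficient for pathwise uniqueness?

\smallskip
\noindent{\bf 3.} The restriction $d\ge5$ in Theorem~\ref{t:2} comes from \eqref{design}.

\noindent{\bf Question 3.} Is there a gradient system with a Ruelle-class potential and no strong equilibrium solution in dimension two or three?

\end{document}
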